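# Tempered and catastrophic overfitting of kernel interpolation in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when minimum norm kernel interpolation of noisy data has bounded risk in a fixed dimension $d$. The kernel may be any kernel whose reproducing kernel Hilbert space is a Sobolev space of order $s>d/2$. The expected excess risk stays of the order of the noise variance if $d\ge3$, if $d=2$ and $s\le2$, or if $d=1$ and $s<5/4$. In every other case it is infinite. This proves the predicted tempered overfitting of the Laplace kernel and of deep ReLU neural tangent kernels, and disproves the prediction that power law eigenvalues always lead to tempered overfitting. The proof simultaneously diagonalizes the kernel, conditioned on the design, and weighted $L_2$ forms. We also obtain an oracle inequality for arbitrary regression functions.

## 1. Introduction

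Consider the regression model
$$Y=f_0(X)+\varepsilon,\qquad E(\varepsilon\mid X)=0,\quad E(\varepsilon^2\mid X)=\sigma^2>0 .$$
The covariate takes values in $\mathcal X$, which is either $[0,1]^d$ or a closed connected smooth Riemannian manifold of dimension $d$. Its law $\mu$ has a density bounded away from zero and infinity. Let $K$ be a kernel whose reproducing kernel Hilbert space (RKHS) $\mathcal H$ is the Sobolev space $H^s(\mathcal X)$, with an equivalent norm. We write $\nu=s-d/2>0$.

Given independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$, we study the limit of kernel ridge regression as the penalty vanishes,
$$\hat f_n=\arg\min\{\|f\|_{\mathcal H}: f(X_i)=Y_i,\ i\le n\},$$
and its excess risk $R_n=\|\hat f_n-f_0\|_\mu^2$, where $\|\cdot\|_\mu$ is the norm of $L_2(\mu)$. Following Mallinar et al. (2022), overfitting is called *benign* if the risk tends to zero, *tempered* if it stays between two positive constants, and *catastrophic* if it diverges.

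It is known that overfitting is not benign in this setting. This was shown for the Laplace kernel by Rakhlin and Zhai (2019), for $s<3d/4$ by Buchholz (2022), and for general $s$ by Haas et al. (2023).

The choice between the other two regimes has, to our knowledge, remained open. Using a nonrigorous risk formula, Mallinar et al. (2022) predicted tempered overfitting whenever the eigenvalues of the kernel decay as a power. This covers all the kernels considered here. Zhou et al. (2024) developed the prediction under a Gaussian universality ansatz, and Cheng et al. (2024) proved a version for independent sub-Gaussian features. The eigenfunctions of a kernel on a fixed domain are not independent. For actual kernels, the variance bound of Barzilai and Shamir (2024) grows as a power of $n$. For rough kernels, the norm estimates of Rakhlin and Zhai and of Buchholz can be combined with classical sampling inequalities, but a power of $\log n$ remains, so boundedness does not follow. On the line, Joshi, Vardi and Srebro (2024) showed that linear splines are tempered, whereas minimum norm ReLU networks are catastrophic under squared loss.

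We settle the question for all $d$, all $s$ and all such kernels. The expected risk is bounded if and only if
$$d\ge3,\qquad\text{or}\qquad d=2\text{ and }s\le2,\qquad\text{or}\qquad d=1\text{ and }s<5/4. \tag{T}$$

Our main tool comes from the work of Yuan and Cai (2010) on functional linear regression. They diagonalize a covariance form and an RKHS norm simultaneously, and estimate the resulting eigenvalues by comparison with Sobolev spaces. No relation between the two sets of eigenfunctions is needed. We apply this idea to the subspace of functions that vanish on the design. One quadratic form then records the holes in the design, and another records its nearly coincident points. Their eigenvalues can be estimated separately, which removes the logarithm and requires no structure of $K$ beyond norm equivalence.

Section 2 expresses the risk through the conditioned kernel. Section 3 develops the diagonalization. Section 4 states the upper and lower bounds and their consequences. Proofs are given in Section 5, and the Sobolev inequalities they use are collected in the Appendix.

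## 2. Representation of the risk

For a finite set $A\subset\mathcal X$, let $\mathcal H_A=\{g\in\mathcal H:g|_A=0\}$, and let $K_A$ be its reproducing kernel. The power function is
$$P_A(t)=K_A(t,t)^{1/2}=\sup\{g(t):g\in\mathcal H_A,\ \|g\|_{\mathcal H}\le1\}.$$
It is positive outside $A$.

Let $\ell_i$ be the minimum norm function that equals one at $X_i$ and zero at the other sites. Put
$$I_nf=\sum_{i=1}^nf(X_i)\ell_i,\qquad V_n=\sum_{i=1}^n\|\ell_i\|_\mu^2 .$$

**Theorem 1.** *We have*
$$E(R_n\mid X_1,\dots,X_n)=\|I_nf_0-f_0\|_\mu^2+\sigma^2V_n .$$
*Moreover, with $A=\{X_2,\dots,X_n\}$, we have $\ell_1=K_A(\cdot,X_1)/P_A(X_1)^2$ and*
$$EV_n=n\,E\iint\frac{K_A(z,t)^2}{P_A(t)^4}\,d\mu(z)\,d\mu(t).\tag{1}$$

The integrand in (1) can be large for two reasons: $z$ may lie in a hole of the design, or $t$ may lie close to a site. We know nothing about the decay of $K_A(z,t)$ in $|z-t|$, so the two effects could interact at any distance.

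From now on, integrals are taken with respect to volume, which is comparable to $\mu$, and $\|\cdot\|$ is the corresponding $L_2$ norm. We write $|x-t|$ for distance and $B(t,r)$ for a ball of $\mathcal X$. On a manifold, local expressions are read in normal coordinates. Unless stated otherwise, the positive constants $c,C$ depend only on $\mathcal X$, $s$, the constants of norm equivalence, the bounds on the density, and fixed exponents.

## 3. Simultaneous diagonalization

We first attach a local scale to the design. Fix a small radius $r_0$ and put $h=r_0n^{-1/d}/8$. Say that $A$ *fills* $B=B(t,r)$ if every point of $B$ is within $\delta r$ of $A\cap B$, where $\delta$ is the small constant in (A2) of the Appendix.

Let $\rho(t)=\rho_A(t)$ be the smallest $r\in\{h,2h,4h,\dots\}$ such that $A$ fills $B(t,r)$ or $r>r_0/2$. Put
$$v(t)=\rho(t)^{d+1}/h .$$
Adapting the scale to the local holes is in the spirit of Krieg and Sonnleitner (2024). By a *random design* we mean a set of $m$ independent draws from $\mu$, where $n\ge3$ and $n-2\le m\le Cn$.

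**Proposition 2.** *For every finite $A$, we have $P_A(t)\le C\rho(t)^\nu$ and*
$$\int\frac{g^2}{P_A^2\,v}\le C\|g\|_{\mathcal H}^2,\qquad g\in\mathcal H_A.\tag{2}$$
*For a random design, every moment of $\rho(t)/h$ is bounded uniformly in $t$ and $n$.*

Now let $w\ge0$ satisfy $\int P_A^2w<\infty$. The next theorem diagonalizes the forms $\int g^2w$ and $\|g\|_{\mathcal H}^2$ together, and compares two such diagonalizations. The comparison is Hölder's inequality for traces.

**Theorem 3.** *There are an orthonormal basis $\{\omega_j\}$ of $\mathcal H_A$ and numbers $\gamma_j(w)\ge0$ such that*
$$\int\omega_j\omega_l\,w=\gamma_j(w)\,\delta_{jl}.$$
*For two such weights and conjugate exponents $p,p'\in(1,\infty)$,*
$$\iint K_A(z,t)^2w_1(z)w_2(t)\,dz\,dt\le\Big(\sum_j\gamma_j(w_1)^{p'}\Big)^{1/p'}\Big(\sum_j\gamma_j(w_2)^{p}\Big)^{1/p}.$$

The two bases generally differ, and neither is explicit. Only the eigenvalues are needed, and these obey a local bound.

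**Theorem 4.** *For $p\ge1$,*
$$\sum_j\gamma_j(w)^p\le C\int(P_A^2w)^p\,v^{p-1}.$$
*In particular, for a random design,*
$$E\sum_j\gamma_j(1)^p\le Ch^{2sp-d}.\tag{3}$$

**Corollary 5.** *Let $A$ be a random design, and let $w$ be a weight that may depend on $A$. Suppose that $\sup_tE\{P_A(t)^2w(t)\}^{p_0}\le M^{p_0}$ for some $p_0>1$. Then*
$$E\iint K_A(z,t)^2w(t)\,dz\,dt\le CMh^{2s}.$$

On the line we need one more consequence of the diagonalization. Functions in $H^s[0,1]$ with $s<3/2$ need not be Lipschitz. Nevertheless, a kernel built from such functions is Lipschitz on average along its diagonal.

**Proposition 6.** *Let $1<s<3/2$. Let $\kappa$ be the kernel of an RKHS $\mathcal G$ on $[0,1]$ whose elements satisfy $\|g\|_{H^s}\le\|g\|_{\mathcal G}$. Then*
$$\int_{x,\,x+u\in[0,1]}\{\kappa(x,x+u)-\kappa(x,x)\}^2dx\le Cu^2,$$
*where $C$ depends only on $s$.*

## 4. Risk bounds

### 4.1. The phase diagram

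**Theorem 7.** *If (T) holds, then $EV_n\le C$ for all $n\ge3$. Consequently, for $f_0\in\mathcal H$,*
$$ER_n\le C\sigma^2+Cn^{-2\nu/d}\|f_0\|_{\mathcal H}^2 .$$

The next theorem shows that neither the order $\sigma^2$ nor the range (T) can be improved. Part (a) belongs to the inconsistency results cited in Section 1 and is included for completeness.

**Theorem 8.**

*(a) In all cases, $EV_n\ge c$.*

*(b) If (T) fails, then $EV_n=\infty$ for every $n\ge2$.*

*(c) If $d\le2$ and $\nu>1$, then $P(V_n\ge c\log n)\to1$.*

Condition (T) fails exactly when $d\le2$ and every function in $\mathcal H$ is Hölder continuous of order $(d+2)/4$. In that case, two close sites with different noise values force a large excursion of the interpolant. Part (c) shows that for smooth kernels this affects typical designs as well as the expectation.

The eigenvalues of $K$ have order $j^{-2s/d}$, but they do not determine the regime. The cases $(d,s)=(1,2)$ and $(3,6)$ both have eigenvalues of order $j^{-4}$. The first is catastrophic and the second is tempered.

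### 4.2. Matérn and neural kernels

The Matérn kernel of smoothness $\nu$ has RKHS $H^{\nu+d/2}$, and the Laplace kernel is the case $\nu=1/2$. On the sphere $S^d$, $d\ge2$, consider fully connected ReLU networks with at least two hidden layers. Their neural tangent kernel has RKHS $H^{(d+1)/2}$, and their Gaussian process kernel has RKHS $H^{(d+3)/2}$ [Bietti and Bach (2021); Chen and Xu (2021); Haas et al. (2023)]. Theorems 7 and 8 therefore give the following.

**Corollary 9.** *Let $f_0\in\mathcal H$.*

*(a) On the cube, Laplace kernel interpolation with a fixed bandwidth is tempered in every dimension. Matérn interpolation is tempered exactly when $d\ge3$, or $d=2$ and $\nu\le1$, or $d=1$ and $\nu<3/4$.*

*(b) On $S^d$, interpolation with the neural tangent kernel is tempered for every $d\ge2$. Interpolation with the Gaussian process kernel is catastrophic for $d=2$ and tempered for $d\ge3$.*

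### 4.3. Arbitrary regression functions

We now drop the assumptions of constant noise variance and of $f_0\in\mathcal H$. Assume only that $EY^2<\infty$, and write $f_0(x)=E(Y\mid X=x)$ and $\sigma^2=E\{Y-f_0(X)\}^2\ge0$.

**Theorem 10.** *Suppose that $2\min(\nu,1)<d$, which holds for every $s$ when $d\ge3$. Then, for $n\ge3$,*
$$ER_n\le C\inf_{f\in\mathcal H}\Big[E\{Y-f(X)\}^2+n^{-2s/d}\|f\|_{\mathcal H}^2\Big].$$

Thus, up to a constant factor, the risk of interpolation is at most the population ridge objective with penalty $n^{-2s/d}$.

**Corollary 11.** *Under the assumptions of Theorem 10, $\limsup_nER_n\le C\sigma^2$. If $f_0\in H^\beta(\mathcal X)$ with $0\le\beta\le s$, then*
$$ER_n\le C\big(\sigma^2+n^{-2\beta/d}\|f_0\|_{H^\beta}^2\big).$$

For noise-free data, this gives the rate $n^{-2\beta/d}$ for functions outside the RKHS, with no logarithmic loss. The corresponding deterministic bounds of Narcowich, Ward and Wendland (2006) involve the mesh ratio, which grows polynomially for random sites.

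Three refinements are not proved here. We do not show that $ER_n$ converges in the tempered range. For $d=1$ and $5/4\le s\le3/2$, we prove divergence in expectation only. Finally, Theorem 10 does not cover the tempered cases $d=s=2$ and $d=1$, $1\le s<5/4$.

## 5. Proofs

The local norms $\|g\|_{B,*}$, the cutoffs $\zeta$ and $\chi_B$, and inequalities (A1)–(A5) are given in the Appendix.

### 5.1. Proof of Theorem 1

Minimum norm interpolation is linear, so $\hat f_n=I_nf_0+\sum_i\varepsilon_i\ell_i$. Given the sites, the errors are centered and independent. This proves the first identity.

The function $\ell_1$ minimizes $\|g\|_{\mathcal H}$ over $g\in\mathcal H_A$ subject to $\langle g,K_A(\cdot,X_1)\rangle_{\mathcal H}=1$. The Cauchy–Schwarz inequality gives its stated form, and exchangeability gives (1). ∎

### 5.2. Proof of Proposition 2

Let $g\in\mathcal H_A$ and $B=B(t,\rho(t))$. By (A2),
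$$\|g\|_{B,*}\le C\rho(t)^\nu\|g\|_{H^s(B)}.\tag{4}$$
Sobolev embedding now gives $P_A(t)\le C\rho(t)^\nu$.

The function $\chi_Bg$ also belongs to $\mathcal H_A$. Hence (A3) and (4) give
$$|g(t)|\le P_A(t)\|\chi_Bg\|_{\mathcal H}\le CP_A(t)\|g\|_{H^s(B)}.$$
On the set where $\rho=2^jh$ we have $v=2^j(2^jh)^d$. Therefore, by (A1),
$$\int\frac{g^2}{P_A^2v}\le C\sum_j2^{-j}(2^jh)^{-d}\int\|g\|_{H^s(B(t,2^jh))}^2dt\le C\|g\|_{\mathcal H}^2 .$$

A ball of radius $r$ can be partitioned into at most $C$ pieces, each of diameter at most $\delta r$ and volume at least $cr^d$. If $A$ does not fill the ball, one of the pieces contains no site. Applying this to $B(t,2^{j-1}h)$ gives
$$P\{\rho(t)\ge2^jh\}\le C\exp(-c2^{jd}),$$
which proves the moment bounds. ∎

### 5.3. Proof of Theorem 3

The form $\int g^2w$ defines a nonnegative operator on $\mathcal H_A$ with finite trace $\int P_A^2w$. The spectral theorem gives the basis.

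Let $\{\omega_j\}$ and $\{\omega_l'\}$ be the bases for $w_1$ and $w_2$. Since $K_A(z,t)=\sum_j\omega_j(z)\omega_j(t)$, the double integral equals
$$\sum_j\gamma_j(w_1)\int\omega_j^2w_2=\sum_{j,l}\gamma_j(w_1)\gamma_l(w_2)\langle\omega_j,\omega_l'\rangle_{\mathcal H}^2 .$$
The array $\langle\omega_j,\omega_l'\rangle_{\mathcal H}^2$ has all row and column sums equal to one. Apply Hölder's inequality with these weights. ∎

### 5.4. Proofs of Theorem 4 and Corollary 5

We use Jensen's inequality as in the Berezin–Lieb trace inequalities. Define measures
$$\pi_j(dt)=\frac{\omega_j(t)^2}{P_A(t)^2v(t)}\,dt .$$
By (2), each has mass at most $C$. Also $\sum_j\pi_j(dt)=dt/v(t)$, because $\sum_j\omega_j^2=P_A^2$. Thus
$$\gamma_j(w)^p=\Big(\int P_A^2wv\,d\pi_j\Big)^p\le C\int(P_A^2wv)^p\,d\pi_j .$$
Summing over $j$ proves the first bound of Theorem 4. For $w=1$, Proposition 2 bounds its expectation by $Ch^{2\nu p+d(p-1)}=Ch^{2sp-d}$. This is (3).

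For the corollary, choose $1<p<p_0$. Theorem 4, Hölder's inequality and the moment bounds for $\rho/h$ give
$$E\sum_j\gamma_j(w)^p\le CM^ph^{d(p-1)}.$$
Apply Theorem 3 with $w_1=1$ and $w_2=w$, followed by Hölder's inequality for the expectation. Using (3), we obtain the bound
$$Ch^{2s-d/p'}\cdot Mh^{d/p'}=CMh^{2s}.\qquad∎$$

### 5.5. Proof of Proposition 6

Choose an orthonormal basis $\{\omega_j\}$ of $\mathcal G$ that is orthogonal in $L_2$, with $\gamma_j=\|\omega_j\|^2$ in decreasing order. The unit ball of $\mathcal G$ lies in that of $H^s$. Hence $\gamma_j\le1$, and the min–max principle gives $\gamma_j\le Cj^{-2s}$. For $m\ge0$, the block
$$\Lambda_m=\{j:2^{-2s(m+1)}<\gamma_j\le2^{-2sm}\}$$
therefore has at most $C2^m$ elements.

A unit vector $g$ in the span of this block satisfies $\|g\|\le2^{-sm}$ and $\|g\|_{H^s}\le1$. The interpolation inequalities give $\|g\|_\infty\le C2^{-m\nu}$ and $\|g'\|\le C2^{-m(s-1)}$, where $\nu=s-1/2$. Consequently,
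$$\sum_{j\in\Lambda_m}\omega_j(x)^2\le C2^{-2m\nu},\qquad\sum_{j\in\Lambda_m}\|\omega_j(\cdot+u)-\omega_j\|^2\le Cu^22^{2m(1-\nu)}.$$

Now
$$\kappa(x,x+u)-\kappa(x,x)=\sum_j\omega_j(x)\{\omega_j(x+u)-\omega_j(x)\}.$$
By the Cauchy–Schwarz inequality, the contribution of $\Lambda_m$ has $L_2$ norm at most $C|u|2^{m(1-2\nu)}$. These bounds are summable because $\nu>1/2$. ∎

### 5.6. Proof of Theorem 7

The function $f_0-I_nf_0$ vanishes on the design and has $\mathcal H$ norm at most $\|f_0\|_{\mathcal H}$. By Proposition 2, its expected squared $L_2$ norm is at most $Ch^{2\nu}\|f_0\|_{\mathcal H}^2$. It remains to bound (1).

Write $q=q(t)=\operatorname{dist}(t,A)$. Testing with the bump $\chi_{B(t,\min(q,r_0))}$ gives
$$P_A(t)\ge cq^\nu.\tag{5}$$
This is the type of estimate used by Rakhlin and Zhai (2019) and Buchholz (2022). For smooth kernels we need a better test function.

**Lemma 12.** *For $t\notin A$, there is $\phi\in\mathcal H_A$ that vanishes outside $B(t,h)$ and has $\phi(t)=1$, with the following property. If $A$ is a random design, then $\Phi=\|\phi\|_{B(t,h),*}$ satisfies*
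$$E\Phi^p\le C\qquad\text{for }0<p<d/\min(\nu,1).$$
*Moreover, $\|\phi\|_{\mathcal H}\le Ch^{-\nu}\Phi$.*

*Proof.* If $\nu\le1$, take $\phi=\chi_{B(t,\min(q,h))}$. Then $\Phi\le C\max(1,h/q)^\nu$. Since $P(q\le uh)\le Cu^d$, the moment bound follows.

If $\nu>1$, take
$$\phi(y)=\chi_{B(t,h)}(y)\prod_{x\in A\cap B(t,h)}\frac{\langle y-x,\,t-x\rangle}{|t-x|^2}.$$
After rescaling the ball to unit size, each affine factor has $C^{\lceil s\rceil}$ norm at most $Ch/|t-x|$. This norm is submultiplicative up to a constant, so
$$\Phi\le C\prod_{x\in A\cap B(t,h)}\frac{Ch}{|t-x|}.\tag{6}$$
For $p<d$, independence of the $m$ sites gives
$$E\Phi^p\le C\Big\{1+C\int_{B(t,h)}(h/|t-x|)^p\,dx\Big\}^m\le C(1+Ch^d)^m\le C .$$
In both cases, the bound on $\|\phi\|_{\mathcal H}$ follows by scaling. ∎

#### 5.6.1. The case $2\min(\nu,1)<d$

Lemma 12 gives $P_A(t)^{-2}\le Ch^{-2\nu}\Phi^2$, and $\Phi^2$ has a bounded moment of some order greater than one. Apply Corollary 5 with $w=P_A^{-4}$ and $M=Ch^{-2\nu}$. Then (1) gives
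$$EV_n\le Cnh^{2s-2\nu}=Cnh^d\le C .$$

#### 5.6.2. The critical cases

Suppose first that $d=s=1$. By (5) and Hardy's inequality on the gaps of $A$,
$$\int g^2P_A^{-4}\le C\int g^2q^{-2}\le C\|g\|_{\mathcal H}^2,\qquad g\in\mathcal H_A .$$
Take $g=K_A(z,\cdot)$, whose squared norm is $P_A(z)^2$. Then $EV_n\le CnE\int P_A^2\le Cnh\le C$.

For the remaining cases we isolate close pairs. For $x\in A$, put
$$r_x=\tfrac18\min\{\operatorname{dist}(x,A\setminus\{x\}),\,h\}.$$
The balls $B(x,r_x)$ are disjoint. Call $t$ *paired* if it lies in one of them.

Let $\bar q(t)$ be the minimum of $h$ and the distance from $t$ to its second nearest site. The triangle inequality and a union bound give
$$\bar q\le9r_x\ \text{ on }B(x,r_x),\qquad\bar q\le9q\ \text{ at unpaired points},\qquad P(\bar q\le uh)\le Cu^{2d}.\tag{7}$$

Now let $d=s=2$ and $t\in B(x,r_x)$. Put $J=\lfloor\log_2(r_x/q)\rfloor$ and $e=(t-x)/q$, and consider
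$$g(y)=\langle y-x,e\rangle\sum_{j=0}^J\zeta\big(2^j(y-x)/r_x\big).$$
This function vanishes on $A$, and $g(t)=(J+1)q$. The second derivatives of its summands have bounded $L_2$ norms and are supported on disjoint annuli. The $H^1$ norms of the summands decay geometrically. Hence $\|g\|_{\mathcal H}^2\le C(J+1)$, and
$$P_A(t)^2\ge cq^2\{1+\log(r_x/q)\}.$$

By (A5) and scaling, every $g\in\mathcal H_A$ therefore satisfies
$$\int_{B(x,r_x)}g^2P_A^{-4}\le C\|g\|_{H^2(B(x,r_x))}^2+Cr_x^{-4}\int_{B(x,r_x)}g^2 .$$
Sum over $x$, and use (5) at the unpaired points. With (7), this gives
$$\int g^2P_A^{-4}\le C\|g\|_{\mathcal H}^2+C\int g^2\bar q^{-4}.\tag{8}$$

Take $g=K_A(z,\cdot)$. The first term of (8) contributes at most $CnE\int P_A^2\le Cnh^2\le C$ to (1).

For the second term, we claim that $P_A^2\le C\rho^2(\bar q/h)^{3/2}$. If $\bar q=h$, this is Proposition 2. Otherwise the nearest site lies in $B(t,\rho)$, and the claim follows from (4) and the embedding $H^2\subset C^{0,3/4}$. Thus
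$$P_A^2\,\bar q^{-4}\le Ch^{-2}(\rho/h)^2(\bar q/h)^{-5/2}.$$
By (7), $h/\bar q$ has bounded moments of every order below four. Corollary 5 applies with $p_0=5/4$ and $M=Ch^{-2}$. The second term therefore contributes at most $Cnh^2\le C$.

#### 5.6.3. The case $d=1$ and $1/2<\nu<3/4$

At unpaired points, (5) and (7) give $P_A^{-2}\le C\bar q^{-2\nu}$. Since $2\nu<2$, Corollary 5 applies to $w=P_A^{-4}1\{t\text{ unpaired}\}$ with $M=Ch^{-2\nu}$. These points contribute at most $C$ to (1).

For the paired points, we also average over the position of the partner. Put
$$S=\{X_3,\dots,X_n\},\qquad r(x)=\min\{\operatorname{dist}(x,S),h\}.$$
By exchangeability and (5), their contribution is at most $Cn^2ET$, where
$$T=\iint_{|t-x|<r(x)/8}\frac{\|K_{S\cup\{x\}}(\cdot,t)\|^2}{|t-x|^{4\nu}}\,dt\,dx .$$
We show that $ET\le Ch^2$.

Write $\kappa=K_S$ and $\kappa_x=\kappa(\cdot,x)$. Then
$$K_{S\cup\{x\}}(\cdot,t)=(\kappa_t-\kappa_x)-\theta(x,t)\kappa_x,\qquad\theta(x,t)=\frac{\kappa(x,t)}{\kappa(x,x)}-1.\tag{9}$$
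Hence $T\le2T_1+2T_2$, where $T_1$ and $T_2$ correspond to the two terms in (9).

Apply Theorem 3 on $\mathcal H_S$ with $w=1$, and put $\Gamma=\sum_j\gamma_j\|\omega_j'\|^2$. Interpolation between $L_2$ and $H^s$ gives $\|\omega_j'\|^2\le C\gamma_j^{1-1/s}$. By (3),
$$E\Gamma\le CE\sum_j\gamma_j^{2-1/s}\le Ch^{4\nu-1}.\tag{10}$$
Also $\|\kappa_t-\kappa_x\|^2=\sum_j\gamma_j\{\omega_j(t)-\omega_j(x)\}^2$. Therefore
$$T_1\le\Gamma\int_{|u|<h}|u|^{2-4\nu}du\le Ch^{3-4\nu}\Gamma.\tag{11}$$

To bound $T_2$, partition $\mathcal X\setminus S$ into the maximal dyadic intervals $J$ with $|J|\le h$ and $\operatorname{dist}(J,S)\ge2|J|$. Maximality gives $|J|\le r(x)\le6|J|$ for $x\in J$. Let $J^*$ be the set of points within distance $|J|$ of $J$. It contains every $t$ that occurs in $T$ with $x\in J$.

Since $\nu<1$, Hölder continuity and (5) give $P_S\asymp\operatorname{dist}(\cdot,S)^\nu$. Thus $P_S$ is comparable on $J^*$ to a constant $P_J\ge c|J|^\nu$.

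Rescale $J^*$ to $[0,1]$. A unit vector of $\mathcal H_S$ then has $L_2$ norm at most $CP_J$ and $H^s$ seminorm at most $C|J|^\nu$. Its $H^s$ norm is therefore at most $CP_J$. Apply Proposition 6 to the rescaled restriction of $\kappa/(CP_J)^2$. This yields
$$\int_J\theta(x,x+u)^2dx\le Cu^2/|J|,\qquad|u|\le|J|,$$
where the integral is restricted to $x+u\in\mathcal X$. It follows that
$$T_2\le C\sum_J|J|^{2-4\nu}\sup_{x\in J}\|\kappa_x\|^2 .$$

Now use $\|\kappa_x\|^2=\sum_j\gamma_j\omega_j(x)^2$ together with
$$\sup_J\omega_j^2\le2|J|^{-1}\int_J\omega_j^2+2|J|\int_J(\omega_j')^2 .$$
We obtain
$$T_2\le C\int\|\kappa_x\|^2\,r(x)^{1-4\nu}dx+Ch^{3-4\nu}\Gamma.\tag{12}$$

For $w=r^{1-4\nu}$ we have $P_S^2w\le C(\rho_S/h)^{2\nu}r^{1-2\nu}$. Since $P\{r(x)\le uh\}\le Cu$ and $2\nu-1<1$, Corollary 5 applies with $M=Ch^{1-2\nu}$. The integral in (12) thus has expectation at most $Ch^2$. Together with (10) and (11), this gives $ET\le Ch^2$ and completes the proof. ∎

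### 5.7. Proof of Theorem 8

*(a)* With probability at least $c$, the ball $B(X_1,h)$ contains no other site. On this event, $\|\ell_1\|_{\mathcal H}^2\le Ch^{-2\nu}$. The first inequality in (A4) gives
$$1\le Cr^{-d}\|\ell_1\|^2+C(r/h)^{2\nu}.$$
Taking $r$ to be a small multiple of $h$ yields $\|\ell_1\|^2\ge ch^d$. Hence $EV_n\ge c$.

*(b)* Fix $S=\{X_3,\dots,X_n\}$. Constants in this part may depend on $S$. Let $\kappa=K_S$, and choose a closed coordinate ball $U$ of radius $3a$ in the interior of $\mathcal X$, disjoint from $S$.

The map $x\mapsto\kappa_x$ is continuous from $U$ to $L_2$. For distinct $x,t\in U$, the functions $\kappa_x$ and $\kappa_t$ are linearly independent. Hence the angle $\Delta(x,t)\in[0,\pi/2]$ between the lines they span in $L_2$ is a continuous metric on $U$.

By (9), $\|K_{S\cup\{x\}}(\cdot,t)\|\ge\|\kappa_t\|\sin\Delta(x,t)\ge c\Delta(x,t)$. Since (T) fails, Sobolev embedding gives $P_{S\cup\{x\}}(t)\le C|t-x|^{(d+2)/4}$. Thus, when $X_1=t$ and $X_2=x$,
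$$\|\ell_1\|^2\ge c\,\Delta(x,t)^2|t-x|^{-d-2}.\tag{13}$$

Let $0<|u|\le a$ and $m=\lceil a/|u|\rceil$, so that $a\le m|u|\le2a$. For $x$ in the concentric ball of radius $a$, compactness and the triangle inequality give
$$c\le\Delta(x,x+mu)\le\sum_{l=0}^{m-1}\Delta\big(x+lu,\,x+(l+1)u\big).$$
Square, apply the Cauchy–Schwarz inequality, and integrate over $x$. This gives
$$\int_{x,\,x+u\in U}\Delta(x,x+u)^2dx\ge cm^{-2}\ge c|u|^2 .$$
By (13),
$$E(\|\ell_1\|^2\mid S)\ge c\int_{|u|\le a}|u|^{-d}du=\infty .$$

*(c)* Suppose that $B(X_i,h)$ contains exactly one other site, at distance $q_i$. Then $\operatorname{Lip}(\ell_i)\ge1/q_i$. By (6), $\|\ell_i\|_{\mathcal H}^2\le Ch^{-2\nu}(h/q_i)^2$. The second inequality in (A4), with $r$ a small multiple of $h$, gives
$$\|\ell_i\|^2\ge ch^d(h/q_i)^2 .$$

Put $Z_i=\min\{(h/q_i)^2,n^{1/4}\}$ on this event, and $Z_i=0$ otherwise. Then $V_n\ge cn^{-1}\sum_iZ_i$. For $1\le u<n^{1/4}$ we have $P(Z_1>u)\ge cu^{-d/2}$. Since $d\le2$, it follows that $EZ_1\ge c\log n$.

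A ball of radius $h$ contains only boundedly many sites that have at most one neighbor within distance $h$. Moving one site therefore changes at most $C$ of the $Z_i$. By the Efron–Stein inequality, $n^{-1}\sum_iZ_i$ has variance at most $Cn^{-1/2}$. Chebyshev's inequality finishes the proof. ∎

### 5.8. Proofs of Theorem 10 and Corollary 11

Fix $f\in\mathcal H$, and put $W_i=Y_i-f(X_i)$ and $\tau^2=EW_1^2$. Fix an integer $k>2s/d$, and draw $k$ additional observations for use in the proof.

*Step 1: the norm of the interpolant.* For $N\in\{n,n+k\}$, let $\phi_i$ and $\Phi_i$ be given by Lemma 12 at $X_i$, relative to the other $N-1$ sites. The function $f+\sum_iW_i\phi_i$ interpolates the data.

Partition $\mathcal X$ into cells of diameter at most $h$ and volume at least $ch^d$. Group the terms by cell, and apply (A3) on balls of radius $4h$ centered in the cells. The Cauchy–Schwarz inequality within each cell gives
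$$\Big\|\sum_iW_i\phi_i\Big\|_{\mathcal H}^2\le Ch^{-2\nu}\sum_iN_i\Phi_i^2W_i^2,$$
where $N_i$ is the number of sites within distance $h$ of $X_i$. Given $(X_i,Y_i)$, the variable $N_i$ has bounded moments of all orders, and $\Phi_i$ has a bounded moment of some order greater than two. Hence
$$E\|\hat f_N\|_{\mathcal H}^2\le2\|f\|_{\mathcal H}^2+Cnh^{-2\nu}\tau^2.\tag{14}$$

*Step 2: a local bound.* For $B=B(t,r)$ and $u\in\mathcal H$, define
$$D_B(u)=\sup\{|\langle u,\chi_Bg\rangle_{\mathcal H}|:\|g\|_{B,*}\le r^\nu\}.$$
By (A3) and duality, $\sum_lD_{B_l}(u)^2\le C\|u\|_{\mathcal H}^2$ for balls of radius $r$ with bounded overlap. Choose one center in each cell of a partition of $\mathcal X$ at scale $r$, and take the supremum over these choices. This gives
$$\int D_{B(t,r)}(u)^2dt\le Cr^d\|u\|_{\mathcal H}^2 .$$
Put
$$\Psi_N(t,r)=\sum_{i\le N:\,X_i\in B}W_i^2+r^{2\nu}\big\{\|\hat f_N-f\|_{H^s(B)}^2+D_B(\hat f_N)^2\big\}.$$
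This is a symmetric function of the first $N$ observations. By (A1) and (14), for $r=2^jh$,
$$\int E\Psi_N(t,r)\,dt\le C2^{2sj}\big(\tau^2+h^{2s}\|f\|_{\mathcal H}^2\big).\tag{15}$$

Let $A=\{X_1,\dots,X_n\}$. If $\rho_A(t)=h$, then (A2) gives $(\hat f_n-f)(t)^2\le C\Psi_n(t,h)$.

Suppose instead that $\rho_A(t)=r>h$ and that the $k$ additional sites lie in $B(t,r/2)$. Set $g=\hat f_{n+k}-\hat f_n\in\mathcal H_A$. The function $(1-\chi_B)g$ vanishes at all $n+k$ sites, so it is orthogonal to $\hat f_{n+k}$. Also $\hat f_n$ is orthogonal to $\mathcal H_A$. By (4),
$$\|g\|_{\mathcal H}^2=\langle\hat f_{n+k},\chi_Bg\rangle_{\mathcal H}\le CD_B(\hat f_{n+k})\|g\|_{\mathcal H}.$$
Thus $|g(t)|\le Cr^\nu D_B(\hat f_{n+k})$. Applying (A2) to $\hat f_{n+k}-f$, we conclude that
$$(\hat f_n-f)(t)^2\le C\Psi_{n+k}(t,r).\tag{16}$$

*Step 3: filling the holes.* We use an exchangeability argument of leave-$k$-out type. Let $r=2^jh$ with $j\ge1$. If $\rho_A(t)=r$, then one of the at most $C$ pieces of $B(t,r/2)$ from Section 5.2 contains no point of $A$.

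Fix such a piece $G$, and let $F$ be the event that $\rho_A(t)=r$ and $A\cap G=\varnothing$. Independence, (16) and symmetry give
$$
\begin{aligned}
\mu(G)^kE\big[(\hat f_n-f)(t)^2;F\big]
&\le CE\big[\Psi_{n+k}(t,r);\ \text{exactly the last $k$ sites lie in }G\big]\\
&\le C\binom{n+k}{k}^{-1}E\Psi_{n+k}(t,r).
\end{aligned}
$$
Since $n\mu(G)\ge c2^{jd}$, summing over the pieces yields
$$E\big[(\hat f_n-f)(t)^2;\ \rho_A(t)=r\big]\le C2^{-jdk}E\Psi_{n+k}(t,r).$$
Integrate over $t$ and sum over $j$, using (15) and $dk>2s$. We get
$$E\|\hat f_n-f\|_\mu^2\le C\big(\tau^2+h^{2s}\|f\|_{\mathcal H}^2\big).$$
Because $\|f-f_0\|_\mu^2\le\tau^2$, this proves Theorem 10.

For the corollary, apply Theorem 3 with $A=\varnothing$ and with $w$ equal to the density of $\mu$. The functions $\gamma_j^{-1/2}\omega_j$ form an orthonormal basis of $L_2(\mu)$. Let $a_j$ be the coefficients of $f_0$, and put $\lambda=n^{-2s/d}$. The infimum in Theorem 10 equals
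$$\sigma^2+\sum_j\frac{\lambda}{\lambda+\gamma_j}\,a_j^2 .$$
The sum tends to zero by dominated convergence. It is also at most $\lambda^{\beta/s}\sum_j\gamma_j^{-\beta/s}a_j^2$. The last sum is the squared norm of $f_0$ in the interpolation space $[L_2,H^s]_{\beta/s}=H^\beta$, up to constants. ∎

## Appendix: Local Sobolev inequalities

For $B=B(t,r)$ with $r\le r_0$, let $\|g\|_{H^s(B)}$ be the Sobolev–Slobodeckij norm on $B$. Let $\|g\|_{B,*}$ be the $H^s$ norm of $y\mapsto g(t+ry)$ on the rescaled ball.

The rescaled ball is convex, has diameter at most two, and contains a ball of fixed radius. The embedding, extension and interpolation theorems therefore hold on it with uniform constants [Adams and Fournier (2003); Triebel (1978)]. On a manifold, changes of normal coordinates alter these norms by bounded factors.

Fix a smooth radial function $\zeta$ that equals one for $|y|\le1$ and zero for $|y|\ge3/2$. Put $\chi_B(y)=\zeta(2(y-t)/r)$.

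**(A1)** By Fubini's theorem,
$$\int\|g\|_{H^s(B(t,r))}^2dt\le Cr^d\|g\|_{\mathcal H}^2 .$$

**(A2)** There is $\delta>0$ such that, if $A$ fills $B$,
$$\|g\|_{B,*}^2\le C\max_{x\in A\cap B}g(x)^2+Cr^{2\nu}\|g\|_{H^s(B)}^2 .$$
Indeed, the Bramble–Hilbert lemma [Dupont and Scott (1980)] gives a polynomial $\pi$ of degree less than $s$ with $\|g-\pi\|_{B,*}\le Cr^\nu\|g\|_{H^s(B)}$. For small $\delta$, Markov's inequality for polynomials gives $\sup_B|\pi|\le2\max_{A\cap B}|\pi|$. Sobolev embedding applied to $g-\pi$ completes the argument. If $r>r_0/2$, the inequality holds trivially for every $A$, without its first term.

**(A3)** For balls $B_l$ of the same radius $r$ and with bounded overlap,
$$\Big\|\sum_l\chi_{B_l}g_l\Big\|_{\mathcal H}^2\le Cr^{-2\nu}\sum_l\|g_l\|_{B_l,*}^2 .$$
At an integer order $m$, Leibniz's rule gives the analogous bound with factor $r^{d-2m}$. Extension and interpolation give order $s$.

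**(A4)** The Gagliardo–Nirenberg inequalities give, for $r\le r_0$,
$$\|g\|_\infty^2\le C\big(r^{-d}\|g\|^2+r^{2\nu}\|g\|_{\mathcal H}^2\big)$$
and, if $\nu>1$,
$$\operatorname{Lip}(g)^2\le C\big(r^{-d-2}\|g\|^2+r^{2\nu-2}\|g\|_{\mathcal H}^2\big).$$

**(A5)** Let $U$ be the unit disc and $L(y)=1+\log(1/|y|)$. If $g\in H^2(U)$ and $g(0)=0$, then
$$\int_U\frac{g^2}{|y|^4L^2}\le C\|g\|_{H^2(U)}^2 .$$
To see this, use the inequality of Leray (1933),
$$\int_U\frac{u^2}{|y|^2L^2}\le C\|u\|_{H^1(U)}^2 .$$
For smooth $g$, write $g(y)=\int_0^1y\cdot\nabla g(\tau y)\,d\tau$, and note that $L(\tau y)\le\{1+\log(1/\tau)\}L(y)$. Minkowski's inequality and a change of variables give
$$\Big\|\frac{g}{|y|^2L}\Big\|\le\int_0^1\{1+\log(1/\tau)\}\,d\tau\;\Big\|\frac{\nabla g}{|y|L}\Big\|\le C\|g\|_{H^2(U)} .$$
Approximation gives the general case. Extension gives the same inequality on rescaled balls that meet the boundary of the cube.
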